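\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\mi}{\mathbf m_{\mathrm{init}}}
\newcommand{\mt}{\tilde{\mathbf m}}
\newcommand{\mh}{\hat{\mathbf m}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\p}{\mathbf p}
\newcommand{\h}{\mathbf h}
\newcommand{\g}{\mathbf g}
\newcommand{\bd}{\mathbf d}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\R}{\mathbf R}
\newcommand{\M}{\mathbf M}
\newcommand{\W}{\mathbf W}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\res}{\boldsymbol\eta}
\newcommand{\cL}{\mathcal L}
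\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dg}{^{[\eps]}}

\title{Homogenization of the Landau--Lifshitz equation\\ to every order, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Landau--Lifshitz equation with a smooth material coefficient of period $\eps$ and with initial data independent of $\eps$. We construct correctors that stay bounded in the fast time variable, and prove that $J$ of them approximate the solution with an error $O(\eps^{J+1-q})$ in $H^q$. This rate is optimal. It holds in every dimension, on every compact time interval on which the homogenized solution exists, and for all times if that solution relaxes to a constant. Nothing is assumed about the oscillatory solution: its existence and a uniform bound on its gradient are part of the result. We also improve the rates of Leitenmaier and Runborg for their own correctors, and show that those correctors are in general limited to second order accuracy at fixed times.
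\end{abstract}

\section{Introduction}

The magnetization $\m^\eps$ of a ferromagnetic composite in which the exchange interaction dominates is modeled by the Landau--Lifshitz equation
\begin{equation}\label{eq:LL}
\partial_t\m^\eps=-\m^\eps\times\cL\m^\eps-\alpha\,\m^\eps\times(\m^\eps\times\cL\m^\eps),
\qquad \m^\eps(x,0)=\mi(x).
\end{equation}
Here $|\mi|=1$, the constant $\alpha>0$ measures the damping, and $\cL\m=\nabla\cdot(a(x/\eps)\nabla\m)$ is the exchange field of a material with a periodic structure of size $\eps$. The solution oscillates on the scale $\eps$ in space. Since the data are not adapted to the material, it also has an initial layer of duration $\eps^2$. Resolving these scales numerically is expensive, and the analysis of multiscale methods that avoid doing so rests on accurate expansions of $\m^\eps$; see \cite{LR2}.

Convergence of weak solutions, without rates, was shown for related models in \cite{Sant,ABMN}. The work closest to ours is that of Leitenmaier and Runborg \cite[Theorem 3.1]{LR}. They work in dimension $n\le3$ and assume that $\m^\eps$ exists and that $\nabla\m^\eps$ is bounded uniformly in $\eps$. On a fixed time interval they obtain an error $O(\eps)$ in $L^2$ and $O(1)$ in $H^1$, with at most two correctors. On intervals of length $O(\eps^\sigma)$ their $H^q$ estimate with $J$ correctors is at best of order $\eps^{2+(\sigma-1)(J-1)-q}$. Additional correctors thus help only if $\sigma>1$, and the order $J+1-q$ is reached for $J\ge2$ only if $\sigma=2$. Chen, Liu and Sun \cite{CLS} replaced the assumed gradient bound by a proved $W^{1,6}$ bound, valid on some time interval independent of $\eps$, for data adapted to the material. They treat the full effective field with natural boundary conditions, and note that for the periodic problem their method gives an $H^1$ error $O(\eps)$ after a first order correction. Guan, Qi and Sun \cite{GQS} carried this first order analysis out for the periodic problem with the full field. We know of no estimate beyond first order on a fixed time interval.

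Our main result concerns the problem of \cite{LR}. It gives the rate $\eps^{J+1-q}$ in $H^q$ for every $J$ and $q$, on the whole time interval. The interval is limited only by the homogenized solution, and may be $[0,\infty)$. The existence of $\m^\eps$ and the gradient bound are proved, the dimension is arbitrary, and less regularity is needed than in \cite{LR}. A second theorem improves the rates for the approximations used in \cite{LR}. An example shows that the rate in the main result is optimal, and that a change of correctors is necessary to reach it.

We use the four-variable ansatz of \cite{LR}, but determine the cell averages of the correctors from solvability conditions. This device is classical for linear equations \cite{BLP,BP}. It was combined with initial layers by Kim and Lee \cite{KL} for fully nonlinear scalar parabolic equations. To save regularity we smooth the correctors at the scale $\eps$, as is customary for operator estimates \cite{ZP}. Our energy estimates are in the spirit of \cite{Mel,LR}. Their constants here depend only on the approximate solution, which is what removes the assumptions on $\m^\eps$.

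Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the results and reduces the two theorems to the estimates of the later sections. The correctors are defined in Section~\ref{sec:hom}. Section~\ref{sec:sob} collects Sobolev estimates, and Section~\ref{sec:stab} proves nonlinear stability. The correctors and the residual are estimated in Section~\ref{sec:est}. The example is in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

The domain $\Omega$ and the cell $Y$ are copies of $\mathbb R^n/\mathbb Z^n$, $n\ge1$, and $1/\eps$ is a positive integer. The coefficient $a(y)$ is a smooth symmetric $n\times n$ matrix with $a\ge\lambda>0$. We fix an integer $r>n/2+1$ and a time interval $I$, equal to $[0,T]$ or $[0,\infty)$, and we put $\mu=\alpha\lambda$. Constants are independent of $\eps$ and $t$.

\subsection{Basic notation and differential operators.}
Repeated coordinate indices are summed, $\partial_i=\partial_{x_i}$, and $\av\cdot$ is the average over $Y$. For $\p\in\mathbb R^{3\times n}$ with columns $\p^i$ we write $(a\p)^i=a_{ik}\p^k$, $\nabla\cdot\p=\partial_i\p^i$ and $\p:\tilde\p=\p^i\cdot\tilde\p^i$. Cross products and $3\times3$ matrices act on each column. With $a^\eps=a(\cdot/\eps)$, let
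\[
\cL\bu=\nabla\cdot(a^\eps\nabla\bu),\qquad \Gamma(\bu,\bv)=\nabla\bu:a^\eps\nabla\bv,\qquad \cL_y=\nabla_y\cdot(a\nabla_y\,\cdot\,).
\]
The cell solutions $\chi_k$ and the homogenized matrix are defined by
\begin{equation}\label{eq:cell}
Q_{ik}=a_{ik}+a_{il}\partial_{y_l}\chi_k,\qquad \partial_{y_i}Q_{ik}=0,\qquad \av{\chi_k}=0,\qquad A^H=\av Q .
\end{equation}
Then $A^H_{ik}=\av{(\delta_{li}+\partial_{y_l}\chi_i)Q_{lk}}$, so $A^H$ is symmetric and $A^H\ge\lambda$. A bar on an operator, as in $\bar\cL$ or $\bar\Gamma$, means that $a^\eps$ is replaced by $A^H$. For a function $\M(x,y,t,\tau)$ we write
\[
\M\dg(x,t)=\M(x,x/\eps,t,t/\eps^2).
\]

\subsection{Function spaces and norms.}
On $\Omega$ we use the scaled norms
\[
\|f\|_{H^q_\eps}^2=\sum_{|\beta|\le q}\eps^{2|\beta|}\|\partial^\beta f\|_{L^2}^2,\qquad
\|f\|_*^2=\sum_{|\beta|\le r}\eps^{2|\beta|}\|\partial^\beta f\|_{H^{-1}}^2 .
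\]
Functions of the slow variables $(x,t)$ are graded by a \emph{weight} $j\in\{0,\dots,r+2\}$, which counts lost derivatives. Let
\[
|f|_j=\|e^{\mu t}f\|_{L^2(I;H^{r+1-j})}+\|e^{\mu t}f\|_{C_b(I;H^{r-j})},\qquad [f]_j=\inf_{c\in\mathbb C}\big(|c|+|f-c|_j\big),
\]
where $C_b$ stands for bounded continuous functions and the second term of $|f|_j$ is omitted if $j>r$. We set
\[
\cZ_j=\{f:\ |\partial_t^lf|_{j+2l}<\infty\text{ whenever }j+2l\le r+2\},\qquad \cX_j=\mathbb C+\cZ_j .
\]
The factor $e^{\mu t}$ and the added constants matter only when $I=[0,\infty)$.

A smooth function $\phi(y,\tau)$ on $Y\times[0,\infty)$ is called \emph{decaying} if it and each of its derivatives tend to zero exponentially as $\tau\to\infty$. For real $d\ge0$, let $\cF_d$ consist of the sums of a decaying function and a polynomial in $\tau$ of degree at most $d$ with coefficients in $C^\infty(Y)$. By $\cX_j\otimes\cF_d$ we denote the \emph{finite} sums of products $f(x,t)\phi(y,\tau)$ with $f\in\cX_j$ and $\phi\in\cF_d$, and similarly for $\cZ_j$. When $d=0$, a superscript $\infty$ denotes the limit $\tau\to\infty$. All spaces are understood componentwise for vectors.

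\subsection{Useful identities.}
Put $B(\m)\bv=\alpha\bv-\m\times\bv$. For $|\m|=1$ the right-hand side of \eqref{eq:LL} equals
\begin{equation}\label{eq:N}
\cN(\m):=B(\m)\cL\m+\alpha\Gamma(\m,\m)\m=\nabla\cdot\big(B(\m)a^\eps\nabla\m\big)+\alpha\Gamma(\m,\m)\m .
\end{equation}
Since $a$ is symmetric, the two expressions in \eqref{eq:N} agree for every $\mathbb R^3$-valued $\m$, and
\begin{equation}\label{eq:coer}
\p:B(\m)a\p=\alpha\,\p:a\p\ge\alpha\lambda|\p|^2 .
\end{equation}
The system $\partial_t\m=\cN(\m)$ is therefore strongly parabolic. We use the local theory for such systems \cite[Chapter 15, Sections 7--8]{Tay}: for data in $H^r$ there is a unique maximal solution in $C([0,T_*);H^r)$, it is smooth for $t>0$, and its $H^r$ norm is unbounded if $T_*<\infty$. The function $\rho=|\m|^2-1$ satisfies $\partial_t\rho=\alpha\cL\rho+2\alpha\Gamma(\m,\m)\rho$. Hence unit length is preserved, and the system is equivalent to \eqref{eq:LL}. The same statements hold for $\bar\cN$.

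For a unit vector $\m$, the matrix $B(\m)$ is diagonalized by complementary projections that are polynomial in $\m$ (compare \cite{LR2}):
\begin{equation}\label{eq:diag}
B(\m)=\alpha\Pi_0+(\alpha-i)\Pi_++(\alpha+i)\Pi_-,\qquad \Pi_0=\m\m^T,\quad \Pi_\pm=\tfrac12\big(\mathrm{Id}-\Pi_0\mp i\,\m\times\big).
\end{equation}
In particular $B(\m)^{-1}$ is polynomial in $\m$.

\section{Main results}\label{sec:main}

The homogenized solution $\m_0$ is defined by
\begin{equation}\label{eq:hom}
\partial_t\m_0=-\m_0\times\bar\cL\m_0-\alpha\,\m_0\times(\m_0\times\bar\cL\m_0),\qquad \m_0(x,0)=\mi(x).
\end{equation}
Our assumptions are the following.
\begin{itemize}
\item[(A1)] The matrix $a\in C^\infty(Y)$ is symmetric, $a\ge\lambda>0$, and $\alpha>0$.
\item[(A2)] $\mi\in H^r(\Omega)$ for an integer $r>n/2+1$, and $|\mi|\equiv1$.
\item[(A3)] The solution of \eqref{eq:hom} exists on $I$, that is, $\m_0\in C(I;H^r)$. If $I=[0,\infty)$, then also $\int_0^\infty\|\nabla\m_0\|_{L^\infty}^2\,dt<\infty$.
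\end{itemize}
Any $T$ smaller than the lifespan of $\m_0$ is allowed. By \eqref{eq:m0energy} below, $I=[0,\infty)$ is allowed as soon as $\|\nabla\m_0\|_{H^{r-1}}$ is small enough at one time. With the correctors $\m_j$ of Section~\ref{sec:hom}, which do not depend on $\eps$ or $J$, let
\[
\m_J^\eps(x,t)=\m_0(x,t)+\sum_{j=1}^J\eps^j\m_j(x,x/\eps,t,t/\eps^2).
\]

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). There are $\eps_0>0$ and $C$ such that, for $\eps\le\eps_0$, the solution $\m^\eps$ of \eqref{eq:LL} exists on all of $I$, and the following hold for all $t\in I$ and all integers $J,q\ge0$:
\begin{align}
\|\nabla\m^\eps(\cdot,t)\|_{L^\infty}&\le C,\label{eq:lip}\\
\|\m^\eps(\cdot,t)-\m_J^\eps(\cdot,t)\|_{H^q}&\le C\eps^{J+1-q}&&\text{if }r\ge J+\max(1,q),\label{eq:Hq}\\
\|\m^\eps(\cdot,t)-\m_J^\eps(\cdot,t)\|_{W^{q,\infty}}&\le C\eps^{J+1-q}&&\text{if }r>J+\max(1,q)+n/2.\label{eq:Wq}
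\end{align}
The constants depend only on $n$, $r$, $a$, $\alpha$, $I$ and $\m_0$.
\end{theorem}

Estimate \eqref{eq:lip} is the main hypothesis of \cite{LR}. The regularity required there is $r\ge q+3+\max(2,J)$.

Let $\mh_j$ be the correctors of \cite{LR}, recalled in Section~\ref{sec:LRcorr}, and let $\mh_J^\eps$ be the approximation formed with them. We shall see that $\mh_1=\m_1$. So already the first corrector of \cite{LR} gives an error $O(\eps^2)$ in $L^2$ and $O(\eps)$ in $H^1$ on all of $I$. For more correctors we have the following.

\begin{theorem}\label{thm:LR}
Assume (A1)--(A3) with $I=[0,T]$. Let $J\ge2$, $q\ge0$ and $r\ge J+q+2$. Then, for $\eps\le\eps_0$, $t\in I$ and $\theta=t+\eps^2$,
\begin{equation}\label{eq:LRrate}
\|\m^\eps(\cdot,t)-\mh_J^\eps(\cdot,t)\|_{H^q}\le C\Big(\eps^2\theta^{\lfloor J/2\rfloor}+\eps^{3-q}\theta^{\lfloor (J-1)/2\rfloor}+\eps^{4-q}\theta^{\lfloor J/2\rfloor-1}\Big).
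\end{equation}
\end{theorem}

Since $\eps^2\le\theta$, the right-hand side is at most $C\eps^{2-q}\theta^{(J-1)/2}$. For $t\le\eps^\sigma T$ and $0\le\sigma\le2$, the error is thus
\[
O\big(\eps^{2+\sigma(J-1)/2-q}\big).
\]
This exponent exceeds the best one in \cite{LR} by $(J-1)(1-\sigma/2)$. In particular, additional correctors raise the order for every $\sigma>0$. At fixed times they do not, as part (b) of the next result shows. We identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$.

\begin{proposition}\label{prop:sharp}
Let $n=1$, let $a$ be nonconstant, and let $\mi(x)=(\delta e^{2\pi ix},\sqrt{1-\delta^2})$ with $0<\delta<1$.
\begin{itemize}
\item[(a)] Let $J\ge0$. For all but finitely many $t>0$, for $\delta$ small enough depending on $J$ and $t$, and for all $q\ge0$,
\[
\liminf_{\eps\to0}\ \eps^{q-J-1}\|\m^\eps(\cdot,t)-\m_J^\eps(\cdot,t)\|_{H^q}>0 .
\]
\item[(b)] Let $J\ge1$ and $0<\delta<1$. For all $t>0$ outside a discrete set,
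\[
\liminf_{\eps\to0}\ \eps^{-2}\|\m^\eps(\cdot,t)-\mh_J^\eps(\cdot,t)\|_{L^2}>0 .
\]
\end{itemize}
\end{proposition}

Thus \eqref{eq:Hq} is optimal for every $J$ and $q$, and \eqref{eq:LRrate} is optimal in $L^2$ at fixed times. We do not claim that \eqref{eq:LRrate} is optimal on shrinking time intervals. As in \cite{LR}, the constants may degenerate as $\alpha\to0$.

\subsection{Proof of Theorem \ref{thm:main}.}
Let $S$ be the projection onto the Fourier modes $e^{2\pi i\kappa\cdot x}$ with $|\kappa|_\infty\le1/(8\eps)$. It acts on the slow variable $x$ only. We first compare $\m^\eps$ with the smoothed expansion
\begin{equation}\label{eq:mt}
\mt=\sum_{j=0}^r\eps^j(S\m_j)\dg .
\end{equation}
By Theorem~\ref{thm:res}, $\mt$ satisfies the hypotheses of the stability result, Theorem~\ref{thm:stab}. Hence $\m^\eps$ exists on $I$ for small $\eps$, and
\begin{equation}\label{eq:key}
\sup_{t\in I}\|\m^\eps-\mt\|_{H^r_\eps}\le C\eps^r .
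\end{equation}
The scaled Sobolev inequality \eqref{eq:sob} gives $\|\nabla(\m^\eps-\mt)\|_{L^\infty}\le C\eps^{r-1-n/2}$. Together with \eqref{eq:mtb} this proves \eqref{eq:lip}.

It remains to estimate
\begin{equation}\label{eq:split}
\mt-\m_J^\eps=-\sum_{j=0}^J\eps^j\big((1-S)\m_j\big)\dg+\sum_{j=J+1}^r\eps^j(S\m_j)\dg .
\end{equation}
By Theorem~\ref{thm:corr}, $\m_j$ is a finite sum of products $f\phi$, where $f$ is bounded in $H^{r-j}$ and all derivatives of $\phi$ are bounded. Lemma~\ref{lem:smooth} then shows that the $j$th term of the first sum is $O(\eps^r)$ in $H^{r-j}_\eps$, and that the $j$th term of the second is $O(\eps^j)$ in $H^r_\eps$. If $r\ge J+\max(1,q)$, we conclude that $\|\m^\eps-\m^\eps_J\|_{H^q_\eps}\le C\eps^{J+1}$. This gives \eqref{eq:Hq}.

Now let $r>J+\max(1,q)+n/2$. By \eqref{eq:sob}, both $\m^\eps-\mt$ and the first sum in \eqref{eq:split} are $O(\eps^{r-n/2-q})$ in $W^{q,\infty}$, and $r-n/2>J+1$. In the second sum,
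\[
\|Sf\|_{L^\infty}\le C\|Sf\|_{H^{r-J-1}}\le C\eps^{J+1-j},
\]
and each derivative costs at most a factor $C/\eps$. This proves \eqref{eq:Wq}. \qed

\subsection{Proof of Theorem \ref{thm:LR}.}
The right-hand side of \eqref{eq:LRrate} is at least $\eps^{J+1-q}$. By Theorem~\ref{thm:main} it therefore suffices to estimate
\[
\mh_J^\eps-\m_J^\eps=\sum_{j=2}^J\eps^j\bd_j\dg,\qquad \bd_j=\mh_j-\m_j .
\]
Substitute $t=\eps^2\tau$ in $\sum\eps^j\m_j$ and expand in powers of $\eps$. The coefficient of $\eps^k$ is
\[
\W_k(x,y,\tau)=\sum_{2l\le k}\frac{\tau^l}{l!}\,\partial_t^l\m_{k-2l}(x,y,0,\tau).
\]
The substitution respects products and spatial derivatives, and it turns $\partial_\tau+\eps^2\partial_t$ into $\partial_\tau$. So $\W_1,\dots,\W_J$ solve the equations $\E_k=0$ of \eqref{eq:E}, with $\mi$ in place of $\m_0$ and without the terms containing $\partial_t$. They vanish at $\tau=0$. These are linear parabolic problems in $(y,\tau)$, which determine the $\W_k$ successively and uniquely. The same reasoning applies to the $\mh_j$, which therefore give the same $\W_k$. In other words,
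\[
\sum_{j=2}^J\eps^j\sum_{l<l_j}\frac{t^l}{l!}\,\partial_t^l\bd_j(x,y,0,t/\eps^2)=0,\qquad l_j=\Big\lfloor\frac{J-j}2\Big\rfloor+1 .
\]
We may thus replace each $\bd_j$ by its Taylor remainder of order $l_j$ in the slow time $t$. Since $j+2l_j\le J+2\le r-q$, the slow factors of $\partial_t^{l_j}\bd_j$ are bounded in $H^q$.

The growth in $\tau$ is given by Lemma~\ref{lem:growth}, and $1+\tau=\theta/\eps^2$. For $j=2i$, the average $\av{\bd_j}$ does not oscillate in space. Its contribution in $H^q$ is at most
\[
C\eps^{2i}t^{l_j}(1+\tau)^{i-1}\le C\eps^2\theta^{\lfloor J/2\rfloor}.
\]
The remainder $\bd_j-\av{\bd_j}$ vanishes for $i=1$. For $i\ge2$ it contributes at most
\[
C\eps^{2i-q}t^{l_j}(1+\tau)^{i-2}\le C\eps^{4-q}\theta^{\lfloor J/2\rfloor-1}.
\]
For $j=2i+1$, the whole term contributes at most
\[
C\eps^{2i+1-q}t^{l_j}(1+\tau)^{i-1}\le C\eps^{3-q}\theta^{\lfloor(J-1)/2\rfloor}.
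\]
Summing over $j$ gives \eqref{eq:LRrate}. \qed

\section{Homogenization}\label{sec:hom}

In this section we define the correctors and derive the identities that they satisfy. That the problems below are uniquely solvable is shown in Section~\ref{sec:est}. The solutions lie in the spaces $\cX_j\otimes\cF_d$, in which the calculations are justified by Lemma~\ref{lem:prod}.

\subsection{Multiscale expansion.}
Let $\M=\sum_{j\ge0}\eps^j\m_j(x,y,t,\tau)$, where $\m_0$ is independent of $y$ and $\tau$. Put $\m_{-1}=0$, $\p_0=0$, and for $j\ge1$,
\begin{gather*}
\p_j=\nabla_y\m_j+\nabla_x\m_{j-1},\qquad \h_j=\nabla_y\cdot(a\p_j)+\nabla_x\cdot(a\p_{j-1}),\\
\bPsi_j=\alpha\sum_{\substack{i+k+l=j\\ i,k\ge1,\ l\ge0}}(\p_i:a\p_k)\,\m_l,\qquad
\R_j=\bPsi_j-\sum_{i=1}^{j-1}\m_i\times\h_{j-i}-\partial_t\m_{j-2}.
\end{gather*}
The chain rule gives
\begin{equation}\label{eq:expand}
\partial_t\M\dg-\cN(\M\dg)=\sum_{j\ge1}\eps^{j-2}\E_j\dg,
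\end{equation}
where
\begin{align}
\E_j&=\partial_\tau\m_j-B(\m_0)\h_j-\R_j=\partial_\tau\m_j-B(\m_0)\cL_y\m_j-\F_j,\label{eq:E}\\
\F_j&=B(\m_0)\big[\nabla_y\cdot(a\nabla_x\m_{j-1})+\nabla_x\cdot(a\p_{j-1})\big]+\R_j .\label{eq:F}
\end{align}
The forcing $\F_j$ involves only $\m_0,\dots,\m_{j-1}$. Because we expand \eqref{eq:N} and not \eqref{eq:LL}, the equation $\E_j=0$ is parabolic in all three components, and no length constraint has to be imposed.

Let $\m_0$ solve \eqref{eq:hom}. We write $\m_j=\bu_j(x,t)+\w_j(x,y,t,\tau)$, set $\G_j=\av{\F_j^\infty}$, and define $\w_j$ by
\begin{equation}\label{eq:w}
\partial_\tau\w_j=B(\m_0)\cL_y\w_j+\F_j-\G_j,\qquad \nabla_y\w_j|_{\tau=0}=0,\qquad \av{\w_j^\infty}=0 .
\end{equation}
For any choice of the $\bu_j$ we then have $\E_j=-\G_j$. For $j=1$ we have $\F_1=-B(\m_0)\cL_y(\chi_l\partial_l\m_0)$, so $\G_1=0$ and
\begin{equation}\label{eq:w1}
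\w_1=\big(\mathrm{Id}-e^{\tau B(\m_0)\cL_y}\big)\chi_l\partial_l\m_0,\qquad (a\p_1^\infty)^i=Q_{ik}\partial_k\m_0,\qquad \h_1^\infty=0 .
\end{equation}
It follows that $\av{\h_2^\infty}=\bar\cL\m_0$ and $\G_2=\bar\cN(\m_0)-\partial_t\m_0=0$.

\subsection{Equations for the averages.}
The linearization of $\bar\cN$ at $\m_0$ is
\[
\cK\bv=B(\m_0)\bar\cL\bv-\bv\times\bar\cL\m_0+2\alpha\bar\Gamma(\m_0,\bv)\m_0+\alpha\bar\Gamma(\m_0,\m_0)\bv .
\]

\begin{lemma}\label{lem:G}
For $k\ge1$, $\G_{k+1}$ does not depend on $\bu_k$, and
\[
\G_{k+2}=\cK\bu_k+\g_k-\partial_t\bu_k,
\]
where $\g_k$ depends only on $\m_0,\bu_1,\dots,\bu_{k-1}$.
\end{lemma}
\begin{proof}
Add $\bv(x,t)$ to $\bu_k$ and consider the changes in the limits $\tau\to\infty$. The quantities $\w_j$, $\p_j$ and $\h_j$ with $j\le k$ do not change. In $\R_{k+1}$, the function $\m_k$ enters otherwise only through $\m_k\times\h_1$, and $\h_1^\infty=0$. So $\F_{k+1}^\infty$ changes by $B(\m_0)\nabla_y\cdot(a\nabla_x\bv)$, which has zero average. This proves the first claim.

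By \eqref{eq:w}, $\w_{k+1}^\infty$ changes by $\chi_l\partial_l\bv$. Hence $(a\p_{k+1}^\infty)^i$ changes by $Q_{il}\partial_l\bv$, and $\h_{k+1}^\infty$ does not change. Now
\[
\G_{k+2}=\big\langle B(\m_0)\nabla_x\cdot(a\p^\infty_{k+1})+\R^\infty_{k+2}\big\rangle .
\]
The first term changes by $B(\m_0)\bar\cL\bv$. The cross products in $\R_{k+2}$ contribute $-\bv\times\av{\h_2^\infty}=-\bv\times\bar\cL\m_0$, and the time derivative contributes $-\partial_t\bv$. The terms of $\bPsi_{k+2}$ that change are $2\alpha(\p_{k+1}:a\p_1)\m_0$ and $\alpha(\p_1:a\p_1)\m_k$. They give the last two terms of $\cK\bv$. Finally, $\G_{k+2}$ does not depend on $\bu_{k+1}$, by the first claim.
\end{proof}

We complete the definition of the correctors by requiring
\begin{equation}\label{eq:u}
\partial_t\bu_k=\cK\bu_k+\g_k,\qquad \bu_k(x,0)=-\w_k(x,y,0,0),\qquad 1\le k\le r-1 .
\end{equation}
The initial value is independent of $y$ by \eqref{eq:w}. The last corrector is only auxiliary, and for it we take $\bu_r=0$.

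For linear equations with a symmetric coefficient, the first correction to the homogenized operator vanishes; see for instance \cite[Lemma 2.4]{DO}. The next lemma shows that the nonlinear terms cancel as well.

\begin{lemma}\label{lem:g1}
We have $\g_1=0$. Consequently $\bu_1=0$ and $\m_1=\w_1$.
\end{lemma}
\begin{proof}
We compute $\G_3$ for $\bu_1=0$. All functions are taken at $\tau=\infty$, and $\bu=\m_0$, so that $\m_1=\chi_l\partial_l\bu$. Put
\[
\varrho=\p_1:a\p_1,\qquad b_l=\av{\chi_l\varrho},\qquad c_{ikl}=\av{Q_{ik}\chi_l}.
\]
The equations $\E_2=0$ and \eqref{eq:hom} read
\[
B(\bu)\h_2+\alpha\varrho\bu=\partial_t\bu=B(\bu)\bar\cL\bu+\alpha\av\varrho\bu .
\]
Since $B(\bu)$ is invertible and $B(\bu)\bu=\alpha\bu$, we get
\begin{equation}\label{eq:h2}
\h_2=\bar\cL\bu+(\av\varrho-\varrho)\bu,\qquad \av{\chi_k\h_2}=-b_k\bu .
\end{equation}
From $\partial_{y_i}Q_{ik}=0$ we have $\av{Q_{ik}\p_2^i}=c_{ikl}\partial_i\partial_l\bu$. Using the definition of $Q$, integrating by parts, and inserting $\nabla_y\cdot(a\p_2)=\h_2-Q_{il}\partial_i\partial_l\bu$, we find
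\[
\av{(a\p_2)^k}=\av{Q_{ik}\p_2^i}+\av{\chi_k\nabla_y\cdot(a\p_2)}=(c_{ikl}-c_{ilk})\partial_i\partial_l\bu-b_k\bu .
\]
The first term on the right is divergence free, by antisymmetry in $k$ and $l$. Therefore
\begin{align*}
\g_1&=-B(\bu)\partial_k(b_k\bu)-\av{\m_1\times\h_2}+\alpha\av{\varrho\,\m_1}+2\alpha\av{\p_2:a\p_1}\bu\\
&=-B(\bu)\partial_k(b_k\bu)+b_k\big(\partial_k\bu\times\bu+\alpha\partial_k\bu\big)+2\alpha\av{\p_2:a\p_1}\bu\\
&=\alpha\big(2c_{ikl}\,\partial_i\partial_l\bu\cdot\partial_k\bu-\partial_lb_l\big)\bu .
\end{align*}
Now $b_l=\Theta_{ikl}\,\partial_i\bu\cdot\partial_k\bu$, where $\Theta_{ikl}=c_{ikl}+\av{\chi_l(\partial_{y_s}\chi_i)Q_{sk}}$ is symmetric in $i$ and $k$. The last average is antisymmetric in $i$ and $l$, because $\av{\partial_{y_s}(\chi_l\chi_i)Q_{sk}}=0$. Hence
\[
\partial_lb_l=2\Theta_{ikl}\,\partial_i\partial_l\bu\cdot\partial_k\bu=2c_{ikl}\,\partial_i\partial_l\bu\cdot\partial_k\bu,
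\]
and $\g_1=0$. Since $\w_1|_{\tau=0}=0$, equation \eqref{eq:u} gives $\bu_1=0$.
\end{proof}

\subsection{The correctors of Leitenmaier and Runborg.}\label{sec:LRcorr}
Let $\mh_0=\m_0$, and let $\mh_j$ solve the equations $\E_j=0$ with $\mh_j(x,y,t,0)=0$ for \emph{all} $t$. In \cite{LR} the same initial condition is used, but the series $\hat\M=\sum\eps^j\mh_j$ is inserted in \eqref{eq:LL}. This gives the same functions. Indeed, the scalar product of the expanded equation \eqref{eq:LL} with $\hat\M$ is $(\partial_\tau+\eps^2\partial_t)|\hat\M|^2=0$. By induction on the order, $|\hat\M|^2=1$, and then \eqref{eq:LL} and \eqref{eq:N} agree order by order. By \eqref{eq:w1} and Lemma~\ref{lem:g1}, $\mh_1=\m_1$.

\section{Sobolev norm estimates}\label{sec:sob}

We use three standard inequalities on $\Omega$. The first is the multiplication theorem (see \cite{BH}),
\begin{equation}\label{eq:mult}
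\|fg\|_{H^s}\le C\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\quad\text{if } s\le\min(s_1,s_2),\ \ s_1+s_2>0,\ \ s_1+s_2-s>n/2 .
\end{equation}
The second is Moser's inequality, a consequence of the Gagliardo--Nirenberg and H\"older inequalities \cite[Chapter 13, Section 3]{Tay},
\begin{equation}\label{eq:moser}
\|\partial^{\beta_1}f_1\cdots\partial^{\beta_\nu}f_\nu\|_{L^2}\le C\sum_{i=1}^\nu\|\nabla^kf_i\|_{L^2}\prod_{l\ne i}\|f_l\|_{L^\infty},\qquad k=\sum_i|\beta_i| .
\end{equation}
The third is the Sobolev inequality on cubes of side $\eps$,
\begin{equation}\label{eq:sob}
\eps^q\|f\|_{W^{q,\infty}}\le C\eps^{-n/2}\|f\|_{H^s_\eps},\qquad s>q+n/2 .
\end{equation}

\subsection{Bilinear estimates.}
The operators $\partial_i$ and $\partial_t$ map $\cX_j$ into $\cZ_{j+1}$ and $\cZ_{j+2}$, as long as these weights do not exceed $r+2$. Weights also add under multiplication.

\begin{lemma}\label{lem:prod}
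If $j+k\le r+2$, then
\[
|fg|_{j+k}\le C[f]_j|g|_k,\qquad [fg]_{j+k}\le C[f]_j[g]_k .
\]
Moreover $\cX_j\cZ_k\subset\cZ_{j+k}$ and $\cX_j\cX_k\subset\cX_{j+k}$.
\end{lemma}
\begin{proof}
Constant factors are harmless, so it suffices to bound $|fg|_{j+k}$ by $C|f|_j|g|_k$. We may assume $j\le k$. Then $j\le r$, because $r\ge2$. For $k\ge1$, \eqref{eq:mult} gives $H^{r-j}\cdot H^{r+1-k}\subset H^{r+1-j-k}$, and we take the supremum in time on $f$ and the $L^2$ norm on $g$. For $j=k=0$ we use instead
\[
\|fg\|_{H^{r+1}}\le C\big(\|f\|_{H^r}\|g\|_{H^{r+1}}+\|f\|_{H^{r+1}}\|g\|_{H^r}\big),
\]
which follows from \eqref{eq:moser}. If $j+k\le r$, the bound in $C_b$ follows from $H^{r-j}\cdot H^{r-k}\subset H^{r-j-k}$. The Leibniz rules in $x$ and $t$ hold for Fourier truncations, and pass to the limit by these bounds. This gives the inclusions.
\end{proof}

\subsection{Multiscale norms.}
Let $S'$ be the projection onto the modes with $|\kappa|_\infty\le3/(8\eps)$. Its range contains all products of at most three functions in the range of $S$.

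\begin{lemma}\label{lem:smooth}
Let $\phi\in C^\infty(Y)$, $\phi^\eps=\phi(\cdot/\eps)$ and $s\le s'$. Then
\begin{gather}
\|Sf\|_{H^{s'}}\le C\eps^{s-s'}\|f\|_{H^s},\qquad \|(1-S)f\|_{H^s}\le C\eps^{s'-s}\|f\|_{H^{s'}},\label{eq:bern}\\
\|f\phi^\eps\|_{H^q_\eps}\le C\|\phi\|_{C^q}\|f\|_{H^q_\eps}.\label{eq:osc}
\end{gather}
The first estimate holds also for $S'$. If $f=S'f$, then
\begin{equation}\label{eq:neg}
\|f\phi^\eps\|_*\le C\|\phi\|_{H^r}\|f\|_{H^{-1}},\qquad
\|f(\phi^\eps-\av\phi)\|_*\le C\eps\|\phi\|_{H^r}\|f\|_{L^2}.
\end{equation}
\end{lemma}
\begin{proof}
Estimates \eqref{eq:bern} and \eqref{eq:osc} follow from Parseval's identity and the Leibniz rule. For \eqref{eq:neg}, note that the mode $\kappa$ of $f$ and the mode $\ell$ of $\phi$ produce the mode $\kappa+\ell/\eps$. Since $|\kappa|_\infty\le3/(8\eps)$, different pairs produce different modes. Moreover $|\kappa|\le|\kappa+\ell/\eps|\le C(1+|\ell|)/\eps$, and $|\kappa+\ell/\eps|\ge1/(2\eps)$ if $\ell\ne0$. Parseval's identity gives the result.
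\end{proof}

\section{Stability estimate}\label{sec:stab}

We now show that near every sufficiently accurate approximate solution there is an exact one. The approximate solution need not have unit length.

\begin{theorem}\label{thm:stab}
Assume (A1) and (A2). For every $K>0$ there are $\eps_0>0$ and $C$ with the following property. Let $\eps\le\eps_0$, and let $\mt$ belong to $H^1_{\rm loc}(I;H^s)$ for all $s$ and satisfy
\begin{equation}\label{eq:mtb}
\|\mt\|_{L^\infty}\le K,\qquad \eps^k\|\nabla^{k+1}\mt\|_{L^\infty}\le Ke^{-\mu t},\qquad 0\le k\le r,\ \ t\in I .
\end{equation}
Suppose that $\partial_t\mt-\cN(\mt)=\res_1+\res_2$, where
\begin{equation}\label{eq:resb}
\|\mi-\mt(\cdot,0)\|_{H^r_\eps}+\Big(\int_Ie^{2\mu t}\|\res_1\|_*^2\,dt\Big)^{1/2}+\int_I\|\res_2\|_{H^r_\eps}\,dt\le K\eps^r .
\end{equation}
Then $\m^\eps$ exists on $I$ and $\sup_{t\in I}\|\m^\eps-\mt\|_{H^r_\eps}\le C\eps^r$.
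\end{theorem}

Let $\e=\m^\eps-\mt$. Since $r-n/2\ge3/2$, \eqref{eq:sob} and \eqref{eq:resb} give $\|\e(\cdot,0)\|_{L^\infty}\le\eps/2$ for small $\eps$. We work on the maximal subinterval of $I$, starting at $0$, on which $\m^\eps$ exists and
\begin{equation}\label{eq:boot}
\|\e\|_{L^\infty}\le\eps .
\end{equation}
By the divergence form in \eqref{eq:N},
\begin{equation}\label{eq:e}
\partial_t\e=\nabla\cdot\big(B(\mt)a^\eps\nabla\e+\mathbf D_1\big)+\mathbf D_0-\res_1-\res_2,
\end{equation}
where
\[
\mathbf D_1=-\e\times a^\eps(\nabla\mt+\nabla\e),\qquad
\mathbf D_0=\alpha\Gamma(\mt,\mt)\e+\alpha\big(2\Gamma(\mt,\e)+\Gamma(\e,\e)\big)(\mt+\e).
\]
We put $\omega=e^{-\mu t}$ and, for $0\le k\le r$,
\[
N_k^2=\eps^{2k}\sum_{|\beta|=k}\|\partial^\beta\e\|_{L^2}^2,\qquad P_k^2=\eps^{2k}\sum_{|\beta|=k}\|\nabla\partial^\beta\e\|_{L^2}^2 .
\]
Note that $N_k\le\eps P_{k-1}$ for $k\ge1$. The solution is smooth for $t>0$ and continuous in $H^r$ at $t=0$, which justifies the energy estimates below.

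\subsection{$L^2$-estimate.}
By \eqref{eq:mtb} and \eqref{eq:boot},
\[
\|\mathbf D_1\|_{L^2}\le C(\omega N_0+\eps P_0),\qquad \Big|\int_\Omega\e\cdot\mathbf D_0\,dx\Big|\le C\big(\omega^2N_0^2+\omega N_0P_0+\eps P_0^2\big).
\]
We test \eqref{eq:e} with $\e$ and use \eqref{eq:coer}. This gives the case $k=0$ of
\begin{equation}\label{eq:Nk}
\begin{split}
\frac12\frac{d}{dt}N_k^2+\alpha\lambda P_k^2\le{}& CP_k\Big(\sum_{i<k}P_i+\eps P_k+\omega N_0\Big)+C\omega^2N_0^2\\
&+C\|\res_1\|_*(N_k+P_k)+\|\res_2\|_{H^r_\eps}N_k .
\end{split}
\end{equation}

\subsection{Higher-order estimates.}
Let $1\le k\le r$. We apply $\eps^k\partial^\beta$ with $|\beta|=k$ to \eqref{eq:e}, test with $\eps^k\partial^\beta\e$, and sum over $\beta$. Up to order $r$, the scaled derivatives $(\eps\nabla)^i$ of $a^\eps$ and $\mt$ are bounded by $C$, and those of $\nabla\mt$ by $C\omega$. The principal term therefore gives the dissipation $\alpha\lambda P_k^2$ and commutators bounded by $CP_k\sum_{i<k}P_i$.

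Apart from such coefficients, $\mathbf D_1$ consists of terms of the forms $\omega\e$ and $\e\,\nabla\e$. Likewise $\mathbf D_0$ consists of terms of the forms
\[
\omega^2\e,\qquad \omega\nabla\e,\qquad \omega\,\e\,\nabla\e,\qquad \nabla\e\,\nabla\e,\qquad \e\,\nabla\e\,\nabla\e .
\]
By \eqref{eq:moser} and \eqref{eq:boot}, a product of two or three derivatives of $\e$, of total order $i+1\le k+1$, has $L^2$ norm at most $C\eps\|\nabla^{i+1}\e\|_{L^2}\le C\eps^{1-i}P_i$. Using also $N_i\le\eps P_{i-1}$, we obtain
\[
\eps^k\|\nabla^k\mathbf D_1\|_{L^2}+\eps^k\|\nabla^{k-1}\mathbf D_0\|_{L^2}\le C\Big(\omega N_0+\eps\sum_{i\le k}P_i\Big).
\]
In both the $\mathbf D_1$ term and the $\mathbf D_0$ term we move one derivative onto the test function. This proves \eqref{eq:Nk} for all $k\le r$.

For small $\eps$, Young's inequality turns \eqref{eq:Nk} into
\[
\frac{d}{dt}N_k^2+\alpha\lambda P_k^2\le C\sum_{i<k}P_i^2+C\omega^2N_0^2+C\|\res_1\|_*^2+C\big(\|\res_1\|_*+\|\res_2\|_{H^r_\eps}\big)N_k .
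\]
Let $\mathcal E=\sum_{k=0}^r\vartheta^kN_k^2$, where $\vartheta>0$ is independent of $\eps$ and so small that the sums over $i<k$ are absorbed by the dissipation. Then
\[
\frac{d}{dt}\mathcal E\le C\omega^2\mathcal E+C\|\res_1\|_*^2+C\big(\|\res_1\|_*+\|\res_2\|_{H^r_\eps}\big)\mathcal E^{1/2}.
\]
The function $\omega^2$ is integrable on $I$. By \eqref{eq:resb} and the Cauchy--Schwarz inequality, $\int_I\|\res_1\|_*\,dt\le C\eps^r$. Gr\"onwall's inequality therefore gives
\[
\|\e\|_{H^r_\eps}\le C\mathcal E^{1/2}\le C\eps^r .
\]
In particular $\m^\eps$ stays bounded in $H^r$, and \eqref{eq:sob} gives $\|\e\|_{L^\infty}\le C\eps^{3/2}\le\eps/2$ for small $\eps$. So neither the existence of the solution nor \eqref{eq:boot} can fail within $I$. This proves Theorem~\ref{thm:stab}. \qed

\section{Estimates of homogenized solution and correction terms}\label{sec:est}

In this section (A1)--(A3) are assumed. For a function $f$ on $\Omega$ we write $f^\circ=f-\int_\Omega f\,dx$.

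\subsection{Homogenized solution and linear equations.}

\begin{lemma}\label{lem:m0}
We have $\m_0\in\cX_0$.
\end{lemma}
\begin{proof}
We argue as in \cite{Mel}. Apply $\partial^\beta$, $|\beta|\le r$, to the divergence form of \eqref{eq:hom}, and test with $\partial^\beta\m_0^\circ$. By \eqref{eq:moser} and $|\m_0|=1$,
\begin{align*}
\|[\partial^\beta,B(\m_0)]A^H\nabla\m_0\|_{L^2}&\le C\|\nabla\m_0\|_{L^\infty}\|\m_0^\circ\|_{H^r},\\
\|\bar\Gamma(\m_0,\m_0)\m_0\|_{H^r}&\le C\|\nabla\m_0\|_{L^\infty}\|\nabla\m_0\|_{H^r}+C\|\nabla\m_0\|_{L^\infty}^2\|\m_0^\circ\|_{H^r}.
\end{align*}
With \eqref{eq:coer} and Young's inequality we get
\begin{equation}\label{eq:m0energy}
\frac{d}{dt}\|\m_0^\circ\|_{H^r}^2+\alpha\lambda\|\nabla\m_0\|_{H^r}^2\le C\|\nabla\m_0\|_{L^\infty}^2\|\m_0^\circ\|_{H^r}^2 .
\end{equation}
Poincar\'e's inequality gives
\begin{equation}\label{eq:poinc}
2\mu\|f^\circ\|_{H^s}^2\le\tfrac12\alpha\lambda\|\nabla f\|_{H^s}^2 .
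\end{equation}
We multiply \eqref{eq:m0energy} by $e^{2\mu t}$ and use (A3) and Gr\"onwall's inequality. This shows that $|\m_0^\circ|_0<\infty$. The derivative of $\int_\Omega\m_0\,dx$ is $\alpha\int_\Omega\bar\Gamma(\m_0,\m_0)\m_0\,dx=O(e^{-2\mu t})$, so $[\m_0]_0<\infty$. Finally, the equation expresses $\partial_t^{l+1}\m_0$ through time derivatives of order at most $l$. The bounds on these derivatives follow by induction from the estimates in Lemma~\ref{lem:prod}.
\end{proof}

Next we solve the linear equations in the slow and in the fast variables.

\begin{lemma}\label{lem:slow}
Let $1\le k\le r-1$, $\g\in\cZ_{k+2}$ and $\bv_0\in H^{r-k}$. Then the problem $\partial_t\bv=\cK\bv+\g$, $\bv(\cdot,0)=\bv_0$, has a unique solution $\bv\in\cX_k$.
\end{lemma}
\begin{proof}
Let $s=r-k$, so that $1\le s\le r-1$, and let $\omega_0=\|\nabla\m_0\|_{H^{r-1}}$. By Lemma~\ref{lem:m0}, $e^{\mu t}\omega_0\in L^2(I)\cap L^\infty(I)$. The first two terms of $\cK\bv$ equal $\nabla\cdot(B(\m_0)A^H\nabla\bv-\bv\times A^H\nabla\m_0)$. Since $r-1>n/2$, \eqref{eq:mult} shows that
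\[
\big\|\partial^\beta\cK\bv-\nabla\cdot\big(B(\m_0)A^H\nabla\partial^\beta\bv\big)\big\|_{H^{-1}}\le C\omega_0\|\bv\|_{H^s},\qquad |\beta|\le s .
\]
With $\Phi=\omega_0\|\bv\|_{H^s}+\|\g\|_{H^{s-1}}$, we obtain the a priori estimates
\begin{equation}\label{eq:lin}
\frac{d}{dt}\|\bv^\circ\|_{H^s}^2+\alpha\lambda\|\nabla\bv\|_{H^s}^2\le C\Phi^2,\qquad \Big|\frac{d}{dt}\int_\Omega\bv\,dx\Big|\le C\Phi .
\end{equation}
Galerkin's method gives a unique solution, continuous in $H^s$ and locally square integrable in $H^{s+1}$. Both $\omega_0$ and $\|\g\|_{H^{s-1}}$ lie in $L^1(I)\cap L^2(I)$, so $\bv$ is bounded in $H^s$ by Gr\"onwall's inequality. Hence $e^{\mu t}\Phi\in L^2(I)$.

The first estimate in \eqref{eq:lin}, with \eqref{eq:poinc}, now gives $|\bv^\circ|_k<\infty$. If $I=[0,\infty)$, the second shows that the mean of $\bv$ has a limit, from which it differs by at most $C\int_t^\infty\Phi$. After multiplication by $e^{\mu t}$, this function lies in $L^2\cap L^\infty$ by Young's convolution inequality. Thus $[\bv]_k<\infty$. The time derivatives are treated as in Lemma~\ref{lem:m0}.
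\end{proof}

\begin{lemma}\label{lem:fast}
Let $j\le r$, and let $\F\in\cZ_j\otimes\cF_d$ satisfy $\av\F=0$. Then the solution of
\[
\partial_\tau\bv=B(\m_0)\cL_y\bv+\F,\qquad \bv|_{\tau=0}=0,
\]
belongs to $\cZ_j\otimes\cF_d$ and satisfies $\av\bv=0$.
\end{lemma}
\begin{proof}
By linearity we may take $\F=\mathbf f(x,t)\phi(y,\tau)$ with $\av\phi=0$. By \eqref{eq:diag}, $\bv$ is a sum of three terms $\Pi\mathbf f\,\psi$. Here $\Pi$ is one of the projections, so $\Pi\mathbf f\in\cZ_j$ by Lemma~\ref{lem:prod}, and
\[
\partial_\tau\psi=z\cL_y\psi+\phi,\qquad \psi|_{\tau=0}=0,\qquad z\in\{\alpha,\alpha\pm i\}.
\]
On functions of zero average, $\cL_y$ is invertible and $e^{z\tau\cL_y}$ decays exponentially in every $H^p(Y)$, by the spectral theorem and elliptic regularity. If $\phi^P$ is the polynomial part of $\phi$, then
\[
\psi^P=-\sum_{0\le l\le d}(z\cL_y)^{-l-1}\partial_\tau^l\phi^P
\]
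solves the differential equation with forcing $\phi^P$. By Duhamel's formula, $\psi-\psi^P$ is decaying. Thus $\psi\in\cF_d$.
\end{proof}

\subsection{Correction terms.}

\begin{theorem}\label{thm:corr}
The problems \eqref{eq:w} and \eqref{eq:u} determine $\bu_j\in\cX_j$ and $\w_j\in\cZ_j\otimes\cF_0$ for $1\le j\le r$. Moreover,
\[
\E_1=\dots=\E_r=0,\qquad \F_{r+1}\in\cZ_{r+1}\otimes\cF_0,\qquad \av{\F_{r+1}^\infty}=0,
\]
and $\m_j(x,y,0,0)=0$ for $1\le j\le r-1$.
\end{theorem}
\begin{proof}
Suppose that $\bu_j\in\cX_j$ and $\w_j\in\cZ_j\otimes\cF_0$ for $1\le j<k$, where $k\le r+1$. Then $\p_j,\h_j\in\cZ_j\otimes\cF_0$ for $j<k$. Every term in \eqref{eq:F} has total weight $k$ and contains a factor from a $\cZ$-space. So $\F_k\in\cZ_k\otimes\cF_0$ by Lemma~\ref{lem:prod}. If $k\le r$, then \eqref{eq:w} splits into the problem of Lemma~\ref{lem:fast} for $\w_k-\av{\w_k}$, and
\[
\av{\w_k}=-\int_\tau^\infty\big(\av{\F_k}-\G_k\big)\,d\tau' ,
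\]
whose integrand is decaying. Hence $\w_k\in\cZ_k\otimes\cF_0$.

If $k\le r-1$, we repeat this argument with the provisional choice $\bu_k=\bu_{k+1}=0$. By Lemma~\ref{lem:G}, the resulting $\G_{k+2}$ is $\g_k$, so $\g_k\in\cZ_{k+2}$. The initial value in \eqref{eq:u} lies in $H^{r-k}$, and Lemma~\ref{lem:slow} gives $\bu_k\in\cX_k$. This completes the induction. By Lemma~\ref{lem:G} and \eqref{eq:u}, $\G_j=0$ for all $j\le r+1$, and the remaining claims follow.
\end{proof}

The correctors $\mh_j$ may grow in $\tau$, but more slowly than the bound $\tau^{j-2}$ of \cite{LR}. We write $s_+=\max(s,0)$.

\begin{lemma}\label{lem:growth}
For $1\le j\le r$,
\[
\mh_j\in\cZ_j\otimes\cF_{(j-2)_+/2},\qquad \mh_j-\av{\mh_j}\in\cZ_j\otimes\cF_{(j-3)_+/2}.
\]
If $r\ge3$, then $\mh_2-\m_2$ is independent of $y$.
\end{lemma}
\begin{proof}
Let $\p_j,\h_j,\R_j,\F_j$ now be formed from the $\mh_j$. We say that a function has degree $d$ if its fast factors can be taken in $\cF_d$. Weights are counted as in Theorem~\ref{thm:corr}. We prove the lemma by induction, together with the claims that $\p_j$ has degree $(j-3)_+/2$ and $\h_j$ has degree $(j-4)_+/2$.

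We know that $\mh_1=\m_1$. Hence $\mh_2=\w_2-\w_2|_{\tau=0}$, which is the corrector $\m_2$ with a different choice of $\bu_2$. By Lemma~\ref{lem:G}, this choice does not affect $\G_3=0$. So $\av{\F_3}$ is decaying, and $\mh_3$ has degree $0$. This proves all claims for $j\le3$.

Let $j\ge4$. The term $\mh_{j-1}\times\h_1$ in $\R_j$ is decaying. The other terms have degree $(j-4)/2$, because
\begin{align*}
(i-3)_++(k-3)_++(l-2)_+&\le j-4&&\text{if }i+k+l=j,\ \ i,k\ge1,\ \ l\ge0,\\
(i-2)_++(j-i-4)_+&\le j-4&&\text{if }1\le i\le j-2 .
\end{align*}
The term $\nabla_x\cdot(a\p_{j-1})$ also has degree $(j-4)/2$. The remaining term of $\F_j$, namely $B(\m_0)\nabla_y\cdot(a\nabla_x\mh_{j-1})$, has zero average and degree $(j-3)/2$.

Integration of $\partial_\tau\av{\mh_j}=\av{\F_j}$ shows that $\av{\mh_j}$ has degree $(j-2)/2$. By Lemma~\ref{lem:fast}, $\mh_j-\av{\mh_j}$ has degree $(j-3)/2$, and then so does $\p_j$. Finally, $\h_j=B(\m_0)^{-1}(\partial_\tau\mh_j-\R_j)$ has degree $(j-4)/2$.
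\end{proof}

\subsection{The smoothed approximation and its residual.}

\begin{theorem}\label{thm:res}
The function $\mt$ in \eqref{eq:mt} satisfies the hypotheses of Theorem~\ref{thm:stab}, with $K$ independent of $\eps$.
\end{theorem}
\begin{proof}
\emph{Norms of the approximation.} The regularity in time follows from Theorem~\ref{thm:corr}. For $1\le j\le r$ and $f\in\cX_j$, \eqref{eq:bern} gives
\[
\|Sf\|_{L^\infty}\le C\|Sf\|_{H^{r-1}}\le C\eps^{1-j}.
\]
Each derivative of $Sf$ or of a fast factor costs at most $C/\eps$. So the derivatives of order $k$ of $\eps^j(S\m_j)\dg$ are $O(\eps^{1-k})$. For $k\ge1$ the constant part of $\bu_j$ drops out, and we gain a factor $e^{-\mu t}$. For $j=0$ we apply the same argument to $\nabla\m_0\in\cZ_1$. This proves \eqref{eq:mtb}.

\emph{Initial error.} By Theorem~\ref{thm:corr},
\[
\mi-\mt(\cdot,0)=(1-S)\mi-\eps^rS\w_r|_{t=\tau=0},
\]
where the last function is independent of $y$. By \eqref{eq:bern} this is $O(\eps^r)$ in $H^r_\eps$.

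\emph{Residual.} Put $\m_j=0$ for $j>r$, so that $\E_{r+1}=-\F_{r+1}$. Let $\tilde\E_k$ be the expression \eqref{eq:E} formed from the functions $S\m_j$. Then $\tilde\E_k=S'\tilde\E_k$, and \eqref{eq:expand} gives
\begin{equation}\label{eq:ressplit}
\partial_t\mt-\cN(\mt)=\sum_{k=1}^{r+1}\eps^{k-2}\big(S'(\tilde\E_k-\E_k)\big)\dg+\sum_{k=r+2}^{3r+2}\eps^{k-2}\tilde\E_k\dg-\eps^{r-1}(S'\F_{r+1})\dg .
\end{equation}
Each component of $\tilde\E_k$ is a finite sum of terms $\phi\,Sf_1\cdots Sf_\nu$ with $\phi\in\cF_0$ and $\nu\le3$. Here $f_i\in\cX_{k_i}$, the weights $k_i$ add up to $k$, and at least one factor of positive weight lies in $\cZ_{k_i}$. Deleting $S$ gives the corresponding term of $\E_k$. Let $\|f\|_\sharp=\|e^{\mu t}f\|_{L^2(I;H^{-1})}=|f|_{r+2}$. We claim that
\begin{align}
\|Sf_1\cdots Sf_\nu-f_1\cdots f_\nu\|_\sharp&\le C\eps^{r+2-k},\qquad k\le r+1,\label{eq:low}\\
\|Sf_1\cdots Sf_\nu\|_\sharp&\le C\eps^{r+2-k},\qquad k\ge r+2 .\label{eq:high}
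\end{align}

The difference in \eqref{eq:low} telescopes into terms $g\,(S-1)f_i$, where $g$ is the product of the other factors, some of them smoothed. Its weight is $l=k-k_i$, and $[g]_l\le C$ by Lemma~\ref{lem:prod}. If $l\le r$, then $g$ is bounded in $H^{r-l}$, while \eqref{eq:bern} gives
\[
\|e^{\mu t}(1-S)f_i\|_{L^2(I;H^{l-1})}\le C\eps^{r+2-k}.
\]
Since $H^{r-l}\cdot H^{l-1}\subset H^{-1}$ by \eqref{eq:mult}, the bound follows. If $l=r+1$, then $k=r+1$ and $k_i=0$. In this case $|g|_{r+1}\le C$ and $\|(1-S)f_i\|_{H^{r-1}}\le C\eps$, and we use $L^2\cdot H^{r-1}\subset H^{-1}$. This proves \eqref{eq:low}.

In \eqref{eq:high}, a time derivative occurs only in the linear term $S\partial_t\m_r$. There $k=r+2$, and the bound is immediate. In all other terms, $f_i$ is a spatial derivative, possibly of order zero, of a function of weight at most $r$. By \eqref{eq:bern}, $[Sf_i]_{l_i}\le C\eps^{l_i-k_i}$ for $0\le l_i\le k_i$, and the same holds for $|Sf_i|_{l_i}$ if $f_i\in\cZ_{k_i}$. We choose the $l_i$ with sum $r+2$ and apply Lemma~\ref{lem:prod}. This proves \eqref{eq:high}.

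By the first estimate in \eqref{eq:neg}, the two sums in \eqref{eq:ressplit} satisfy the bound required of $\res_1$ in \eqref{eq:resb}. For the last term, note that the slow factors $f$ of $\F_{r+1}$ satisfy $e^{\mu t}f\in L^2(I;L^2)$. Since $\av{\F_{r+1}^\infty}=0$, the second estimate in \eqref{eq:neg} gains a factor $\eps$ for $\eps^{r-1}(S'\F_{r+1}^\infty)\dg$. This part can therefore be included in $\res_1$. The rest is $\res_2$, and its fast factors are decaying. By \eqref{eq:bern}, \eqref{eq:osc} and the Cauchy--Schwarz inequality, for some $\gamma>0$,
\[
\int_I\|\res_2\|_{H^r_\eps}\,dt\le C\eps^{r-1}\sum_f\int_Ie^{-\gamma t/\eps^2}\|f\|_{L^2}\,dt\le C\eps^r .
\]
This proves \eqref{eq:resb}.
\end{proof}

\appendix
\section{Optimality of the rates}\label{app}

We prove Proposition~\ref{prop:sharp}. Let $\xi=2\pi$ and $\omega=A^H\xi^2$, and let $\e_3$ be the third unit vector. A prime denotes $\partial_y$ on cell functions and $\partial_x$ on slow functions. In one dimension,
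\[
a(1+\chi')=A^H,\qquad \av\chi=\av{\chi\chi'}=\av{\chi^2\chi'}=0,
\]
and $\chi\not\equiv0$ because $a$ is not constant.

A translation in $x$ acts on $\mi$ as a rotation about $\e_3$. By uniqueness, $\m_0$ and all correctors therefore satisfy $\partial_x\m_j=\xi\,\e_3\times\m_j$, and the same is true of the $\mh_j$. In particular, \eqref{eq:hom} and \eqref{eq:u} reduce to ordinary differential equations. The homogenized solution is global and smooth, so Theorem~\ref{thm:main} applies for all $r$ and $T$. Its third component $c(t)$ solves
\[
\dot c=f(c):=\alpha\omega\,c(1-c^2),\qquad c(0)=\sqrt{1-\delta^2}.
\]

\subsection{Proof of part (a).}
Let $j=J+1$ and fix $t>0$. Theorem~\ref{thm:main} with one more corrector gives
\[
\eps^{q-j}\|\partial_x^q(\m^\eps-\m_J^\eps)(\cdot,t)\|_{L^2}\to\|\partial_y^q\m_j^\infty(\cdot,\cdot,t)\|_{L^2(\Omega\times Y)} .
\]
It therefore suffices to show that $\m_j^\infty(\cdot,\cdot,t)$ depends on $y$.

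The correctors depend smoothly on $\delta$ near $\delta=0$, where they vanish and $\m_0=\e_3$. Let $e^{i\xi x}\nu_j(y,t)$ be the $\mathbb C$-component of $\partial_\delta\m_j^\infty$ at $\delta=0$. We show that $\partial_y\nu_j(\cdot,t)\not\equiv0$ for all but finitely many $t$, which proves (a). Linearizing \eqref{eq:E}, we see that the formal series $\nu=\sum\eps^j\nu_j$ solves
\[
\eps^2\partial_t\nu=z(\partial_y+i\eta)a(\partial_y+i\eta)\nu,\qquad z=\alpha-i,\quad \eta=\eps\xi .
\]
As in Section~\ref{sec:hom}, such a series is determined by its initial average $\av{\nu(\cdot,0)}=\beta(\eps)=1+O(\eps)$. Hence $\nu=\beta\,\phi\,e^{-zt\Lambda/\eps^2}$, where the power series $\phi(y,\eta)$ and $\Lambda(\eta)$ solve the Bloch eigenvalue problem
\[
-(\partial_y+i\eta)a(\partial_y+i\eta)\phi=\Lambda\phi,\qquad \av\phi=1,\qquad \phi|_{\eta=0}=1 .
\]
Write $a(\partial_y+i\eta)\phi=\sum\eta^kV_k$. Equating powers of $\eta$ gives in turn $V_1=iA^H$, $V_2=0$, $V_3'=-iA^H\chi$ and $\av{V_3}=-iA^H\av{\chi^2}$. Therefore
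\[
\partial_y\phi=i\eta\chi'+\eta^2\chi+O(\eta^3),\qquad \Lambda=A^H\eta^2-A^H\av{\chi^2}\eta^4+O(\eta^5).
\]
It follows that $e^{z\omega t}\partial_y\nu_j$ is a polynomial in $t$. Its coefficient of $t^{\lfloor(j-1)/2\rfloor}$ is a nonzero multiple of $\chi'$ if $j$ is odd, and of $\chi+\mathrm{const}\cdot\chi'$ if $j$ is even. Neither function vanishes identically, since $\chi\not\equiv0$ and $\av{\chi\chi'}=0$. \qed

\subsection{Proof of part (b).}
Let $c_2(t)$ be the third component of $\bu_2$. For fixed $t>0$, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:meantrue}
\int_\Omega\m^\eps\cdot\e_3\,dx=c+\eps^2c_2+O(\eps^3).
\end{equation}
By \eqref{eq:hom} and \eqref{eq:diag}, the slow factors of the $\mh_j$ can be taken to be polynomials in $\m_0$ and its $x$-derivatives. Their averages over $\Omega$ are polynomials in $c$. So by Lemma~\ref{lem:growth} there is a polynomial $P_J$ such that
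\begin{equation}\label{eq:meanLR}
\int_\Omega\mh_J^\eps\cdot\e_3\,dx=c+\eps^2P_J(t,c)+O(\eps^3).
\end{equation}
We compute $c_2$ and show that it is not of the form $P_J(t,c)$.

Let $\bu=\m_0$, and take all correctors at $\tau=\infty$. Then $a\p_1=A^H\bu'$. By \eqref{eq:h2}, $\partial_y(a\p_2)=-A^H\chi'|\bu'|^2\bu$. Since $\av{\p_2}=0$, this gives
\[
\p_2=-\chi(1+\chi')|\bu'|^2\bu,\qquad \av{\chi'\m_2}=-\av{\chi(\p_2-\chi\bu'')}=\av{\chi^2}\big(\bu''+|\bu'|^2\bu\big).
\]
Also $\av{\p_3}=\bu_2'$ and $\p_2:a\p_1=0$. Hence
\[
\av{\bPsi_4}=\alpha A^H\Big[2(\bu'\cdot\bu_2')\bu+|\bu'|^2\bu_2+\av{\chi^2}|\bu'|^2\big(\bu''+2|\bu'|^2\bu\big)\Big].
\]
By the divergence form in \eqref{eq:N}, the average of $\E_4=0$ over $x$ and $y$ gives $\dot c_2=\av{\bPsi_4}\cdot\e_3$. The rotational symmetry gives
\[
|\bu'|^2=\xi^2(1-c^2),\qquad \bu''\cdot\e_3=0,\qquad \bu'\cdot\bu_2'=\xi^2(\bu\cdot\bu_2-cc_2).
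\]
Expanding $\int_\Omega|\m^\eps|^2dx=1$ to second order, we find $2\bu\cdot\bu_2=-\av{\chi^2}|\bu'|^2$. Altogether,
\[
\dot c_2=\frac{df}{dc}(c)\,c_2+\xi^2\av{\chi^2}f(c)(1-2c^2).
\]
Since $\frac{d}{dt}\log(1-c^2)=-2\alpha\omega c^2$, the solution is
\[
c_2=f(c)\Big[\mathrm{const}+\xi^2\av{\chi^2}\Big(t+\frac{\log(1-c^2)}{\alpha\omega}\Big)\Big],\qquad \frac1{1-c^2}=1+\frac{1-\delta^2}{\delta^2}e^{2\alpha\omega t}.
\]
If $c_2\equiv P_J(t,c)$, then $\log(1-c^2)$ would be a rational function of $t$ and $c$. Continue analytically twice around a complex zero of the last right-hand side. This leaves $t$ and $c$ unchanged but changes the logarithm by $\pm4\pi i$, which is a contradiction. So the real analytic function $c_2-P_J(t,c)$ has only isolated zeros. Part (b) now follows from \eqref{eq:meantrue} and \eqref{eq:meanLR}. \qed

\end{document}
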